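\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CI}{\mathcal C^\infty}
\newcommand{\CIc}{\mathcal C^\infty_c}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Id}{Id}

\begin{document}
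\title[An exact propagation law at a cone point]
{An exact propagation law for singularities of waves at a cone point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the wave equation of a general conic metric we give a necessary and
sufficient condition for a ray leaving a cone point to lie in the wavefront
set of a given Sobolev order. No nonfocusing hypothesis is needed. As
consequences, the geometric propagation theorem of Melrose and Wunsch holds
at its endpoint, and the diffracted part of the fundamental solution has a
complete asymptotic expansion, in which logarithms can occur.
\end{abstract}
\maketitle

\section*{Introduction}

A singularity of a wave that runs into the tip of a cone may leave it in any
direction. Melrose and Wunsch \cite{MW} proved, for a general conic metric,
that the outgoing singularities are no stronger than the incoming ones, and
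that under a nonfocusing hypothesis the strongest of them follow limits of
geodesics missing the tip. These are sufficient conditions for regularity,
and the second gives up $\ep$ derivatives. In this paper we determine exactly
which outgoing rays are singular, for every solution and at every Sobolev
order. We deduce the geometric theorem without loss, together with a
converse, and we expand the diffracted wave to all orders.

After the example of Sommerfeld \cite{So}, the first general results were
those of Cheeger and Taylor \cite{CT} on product cones, where diffraction is
governed by the half-wave group of the cross-section at time $\pi$. The
theorems of \cite{MW} were extended to edges and corners by Melrose, Vasy and
Wunsch \cite{MVW1,MVW2}, again with a loss of $\ep$ derivatives in the
geometric theorem. Hintz \cite{Hi} proved a lossless semiclassical estimate
for the propagation of overall regularity through a cone point, and adapted
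the geometric arguments of \cite{MW,MVW1} to that setting. Chen \cite{Chen}
constructed the high energy resolvent of non-product cones. The principal
symbol of the diffracted wave was computed by Ford and Wunsch \cite{FW}. Yang
\cite{Ya} showed that on a product cone the full symbol expands in integer
powers of the frequency, and noted that his method does not extend to other
conic metrics. For flat surfaces, Ford, Hassell and Hillairet \cite{FHH}
described the kernel where the two fronts meet.

Let $X$ be a compact conic manifold of dimension $n\ge2$ and $Y$ a component
of its boundary. By \cite[Theorem 1.2]{MW} there is a collar
$[0,x_*)\times Y$ on which
\[
g=dx^2+x^2h(x),
\]
with $h(x)$ a smooth family of metrics on $Y$. Let $\Delta$ be the Friedrichs
Laplacian. A solution of $(D_t^2-\Delta)u=0$ is \emph{admissible} if its
Cauchy data lie in the domain of some real power of $1+\Delta$. Write
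$\Delta_Y$ for the Laplacian of $h_0=h(0)$, put
\[
\nu=\bigl(\Delta_Y+(n-2)^2/4\bigr)^{1/2},
\]
and let $G(y)$ be the set of points joined to $y$ by a geodesic of $h_0$ of
length $\pi$. With $(\tau,\xi,\eta)$ dual to $(t,x,y)$, the rays which reach
and leave the point $y$ at time $\bar t$ are
\begin{align*}
\gamma_I(\bar t,y)&=\{(\bar t-x,x,y;\tau,\tau,0):\tau>0,\ 0<x<x_*\},\\
\gamma_O(\bar t,y)&=\{(\bar t+x,x,y;\tau,-\tau,0):\tau>0,\ 0<x<x_*\}.
\end{align*}
We consider only $\tau>0$; complex conjugation gives the results for
$\tau<0$. We begin with the fundamental solution.

\begin{introthm}[Fundamental solution]\label{thmA}
Let $E$ be the fundamental solution with pole $(x',y')$ in the collar, and
let $y\notin G(y')$. Microlocally near $\gamma_O(x',y)$, $E$ is conormal to
$\{t=x+x'\}$, and its amplitude has a complete expansion in the terms
$\lambda^{-1-j}(\log\lambda)^k$, $0\le k\le j$, where $\lambda$ is the
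frequency. There are metrics for which the coefficient of
$\lambda^{-2}\log\lambda$ is nowhere zero.
\end{introthm}

Thus Yang's theorem is false for non-product metrics, and
Theorem~\ref{thmA} is its replacement.

For a general solution, let $f_I(t,y)$ be the trace of the incoming wave on a
fixed surface $x=x_0$, parametrized by the time of arrival at the tip. Let
$L_\delta$ be a smooth cutoff to the frequencies $\nu\lesssim D_t^\delta$.

\begin{introthm}[Propagation law]\label{thmB}
There are operators $T_{jk}$ on $Y$, obtained from the metric by an explicit
recursion which starts with $T_{00}=ie^{i\pi\nu}$, with the following
property. Let $u$ be any admissible solution, $s\in\RR\cup\{\infty\}$, and
$\delta>0$ small. Then $\gamma_O(\bar t,\bar y)\subset\WF^s(u)$ if and only
if at least one of the distributions
\[
(1-L_{\delta/2})e^{i\pi\nu}f_I,\qquad
\sum_{0\le k\le j}D_t^{-j}(\log D_t)^kL_\delta T_{jk}f_I
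\]
fails to be microlocally in $H^s$ at $(\bar t,\bar y;\tau=1,\eta=0)$. The sum
is an asymptotic one.
\end{introthm}

The first distribution accounts for geometric propagation and the second for
diffraction. In particular their singularities never cancel.

As in \cite{MW}, call $u$ \emph{nonfocusing of order $r$} at time $\bar t$
if, for some $N$,
\begin{equation}\tag{NF}\label{NF}
\WF^r\bigl((1+\Delta_Y)^{-N}u\bigr)\cap\gamma_I(\bar t,y)\cap\{x\le x_0\}
=\emptyset\quad\text{for all }y\in Y.
\end{equation}
Here $x_0>0$ may be taken as small as we wish.

\begin{introthm}[Geometric propagation]\label{thmC}
Suppose that an admissible solution $u$ is nonfocusing of order $s$ at time
$\bar t$, and that $\gamma_I(\bar t,y)$ misses $\WF^s(u)$ for all
$y\in G(\bar y)$. Then $\gamma_O(\bar t,\bar y)$ misses $\WF^s(u)$.
\end{introthm}

The geometric theorem of \cite{MW} needs nonfocusing of some order greater
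than $s$, and \cite[Theorem 1.3]{MVW1} gives regularity of every order less
than $s$. No order of nonfocusing below $s$ suffices in Theorem~\ref{thmC}.
We also show that only the codirections at $G(\bar y)$ which point along
geodesics to $\bar y$ matter, and that with this refinement the condition is
necessary as well as sufficient.

One might hope that the single operator $e^{i\pi\nu}$ always decides which
rays are singular. We prove that it does so for $s<r+1$, where $r$ is the
order of nonfocusing, and that this can fail at $s=r+1$. The corrections in
Theorem~\ref{thmB} therefore cannot be dropped.

The proofs use neither the edge calculus nor the propagation theorems of
\cite{MW}. We split a wave of frequency $\lambda$ according to its tangential
frequency $K$, which is a rough form of second microlocalization \cite{Bo}.
If $K\ge\lambda^\delta$, the wave turns around at distance $K/\lambda$ from
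the tip, and after rescaling this is ordinary semiclassical propagation with
parameter $1/K$. If $K\lesssim\lambda^\delta$, we pair the wave with an
approximate solution that is smooth in $y$, built by matching expansions in
$x$ and in $\lambda x$. The use of duality with tangentially regular
solutions comes from \cite{MVW1}. The model problem in the variable
$\lambda x$ is that of \cite{MW,Hi,Chen}, and the role of the time $\pi$ flow
is familiar from \cite{CT,MZ}. The logarithms arise as in the phase shift of
Coulomb scattering. We do not try to find the best bounds for the orders of
the $T_{jk}$, and we do not treat edges.

The incoming and outgoing data are defined in \S\ref{sec:data}, and the
precise theorems are stated in \S\ref{sec:statement}.
Sections~\ref{sec:decomp} and~\ref{sec:high} treat high tangential
frequencies, and \S\S\ref{sec:model}--\ref{sec:low} low ones.
Theorems~\ref{thmB} and~\ref{thmC} are proved in \S\ref{sec:proof}.
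Theorem~\ref{thmA} and the counterexamples are in \S\ref{sec:examples}.

\section{Conic metrics; incoming and outgoing data}\label{sec:data}

Let $m=(dh(x)/dh_0)^{1/2}$ be the square root of the ratio of the Riemannian
densities, and $\rho=x^{(n-1)/2}m$, so that $dg=\rho^2\,dx\,dh_0$. Then
$v=\rho u$ satisfies
\begin{equation}\label{P}
Pv=0,\qquad P=D_t^2-D_x^2-V(x),\qquad V(x)=x^{-2}\bigl(A(x)-\tfrac14\bigr),
\end{equation}
where
\begin{equation}\label{A}
A(x)=m\Delta_{h(x)}m^{-1}+\frac{(n-2)^2}4+(n-1)\frac{x\pa_xm}m
+\frac{x^2\pa_x^2m}m.
\end{equation}
This is a smooth family of differential operators, symmetric on
$L^2(Y,dh_0)$. Its Taylor series is $\sum x^lA_l$, with $A_0=\nu^2$.

The spectrum of $\Delta$ is discrete and its eigenvalues $\lambda_j^2$ grow
at least like a power of $j$; this follows from \cite{Ch} and the minimax
principle. Up to an affine function of $t$, an admissible solution is thus
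\begin{equation}\label{eig}
u=\sum_{j,\pm}c_j^\pm e^{\pm i\lambda_jt}u_j,
\end{equation}
with $u_j$ normalized eigenfunctions and $c_j^\pm$ polynomially bounded. All
distributions below are tempered in $t$.

Fix an even $\chi\in\CIc((-2,2))$ equal to $1$ near $[-1,1]$. Let
$\theta(\lambda)=1-\chi(\lambda)$ for $\lambda>0$ and $\theta(\lambda)=0$
otherwise. Fix $0<x_0<x_1<x_*$, a function $\zeta\in\CIc((0,x_1))$ equal to
$1$ near $x_0$, and $\omega\in\CIc((\frac12,\frac32))$ equal to $1$ on
$[\frac34,\frac54]$.

\begin{definition}
The \emph{incoming and outgoing data} of a distribution $w(t,x,y)$ are
\begin{align*}
w_I(t,y)&=\bigl[\theta(D_t)\,\omega(D_x/D_t)\,\zeta w\bigr](t-x_0,x_0,y),\\
w_O(t,y)&=\bigl[\theta(D_t)\,\omega(-D_x/D_t)\,\zeta w\bigr](t+x_0,x_0,y).
\end{align*}
For $w=\rho u$ we denote them by $f_I$ and $f_O$. For a distribution $f$ on
$\RR\times Y$ and $s\in\RR\cup\{\infty\}$, set
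\[
\WF_0^s(f)=\{(t,y):(t,y;\tau=1,\eta=0)\in\WF^s(f)\},
\]
where $\WF^\infty=\WF$. Let $\cZ^s(\bar t)$ be the space of $f$ for which
$\WF^s_0(f)$ misses $\{\bar t\}\times Y$.
\end{definition}

The next two lemmas collect standard facts about the interior.

\begin{lemma}\label{lem:data}
{\rm(i)} Suppose that $\WF(w)$ has no point with $\tau>0$, $\eta=0$,
$\xi^2\ne\tau^2$. Let $\bullet$ be $I$ or $O$, and let $p$ be the point of
$\gamma_\bullet(\bar t,\bar y)$ over $x_0$. If $p\notin\WF^{s-1}(Pw)$, then
$p\in\WF^s(w)$ if and only if $(\bar t,\bar y)\in\WF_0^s(w_\bullet)$. In
particular, for an admissible solution,
\[
\gamma_\bullet(\bar t,\bar y)\subset\WF^s(u)\iff
(\bar t,\bar y)\in\WF_0^s(f_\bullet).
\]
{\rm(ii)} Given a distribution $f$ on $\RR\times Y$ and $\bar t\in\RR$, there
is an admissible solution with $f_I-f\in\cZ^\infty(\bar t)$.
\end{lemma}

\begin{proof}
Microlocally near $p$ we can factor $P=-(D_x+B)(D_x-B)$. Here
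$B(x,y,D_t,D_y)$ has order one and real principal symbol, and $D_x+B$ is
elliptic at $p$. So the localization of $w$ which defines $w_\bullet$ solves
a first order hyperbolic equation in $x$, with right side microlocally in
$H^s$. Now (i) is the microlocal energy estimate for this equation
\cite[\S23.1]{Ho}.

For (ii), cut $f$ off to a small conic neighbourhood of
$\{t=\bar t,\ \tau>0,\ \eta=0\}$, and solve $(D_x-B)w=0$ with
$w(t,x_0,y)=f(t+x_0,y)$. Take the Cauchy data of $w/\rho$ at $t=\bar t-x_0$
and cut them off near $x=x_0$. The solution $u$ with these data has
$\rho u-w$ smooth near $\{t=\bar t-x_0,\ x=x_0\}$.
\end{proof}

\begin{lemma}\label{lem:tang}
Let $B$ be a family in $\Psi^k(Y)$, $k\ge0$, smooth in $x$, or let
$B=e^{\pm i\pi\nu}$ and $k=0$. Fix $(t,x,\tau,\xi)$ with $\tau\neq0$. If $w$
is microlocally in $H^s$ at $(t,x,y;\tau,\xi,0)$ for all $y\in Y$, then $Bw$
is microlocally in $H^{s-k}$ at these points. Likewise, an $x$-independent
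$B$ maps $\cZ^s(\bar t)$ into $\cZ^{s-k}(\bar t)$.
\end{lemma}

\begin{proof}
Write $w=w_1+w_2$ with $w_1\in H^s$ and $\WF(w_2)$ disjoint from the given
points. Then $Bw_1\in H^{s-k}$. The wavefront relation of $\Id\otimes B$
fixes $(t,x,\tau,\xi)$ when $\tau\ne0$, and relates points with $\eta=0$ only
to points with $\eta=0$ \cite[\S8.2]{Ho}. This takes care of $Bw_2$.
\end{proof}

\section{Statement of the theorems}\label{sec:statement}

We say that an operator on $Y$ has \emph{order} $k$ if it is bounded from
$H^{\sigma+k}(Y)$ to $H^\sigma(Y)$ for every real $\sigma$. A family of
operators is $O_k(a)$ if each of these norms is $O(a)$. Put
\[
L_\delta(\lambda)=\theta(\lambda)\chi(\nu/\lambda^\delta),\qquad
L_\delta=L_\delta(D_t).
\]
Suppose that $T_{jk}$, $0\le k\le j$, has order $\kappa j$ and that
$\delta\kappa\le\frac14$. Then the $j$th term of
\begin{equation}\label{Tdelta}
\cT_\delta(\lambda)\sim\sum_{j\ge0}\ \sum_{k\le j}
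\lambda^{-j}(\log\lambda)^kL_\delta(\lambda)T_{jk}
\end{equation}
is $O_0(\lambda^{-j/2})$, and so are its derivatives under
$\lambda\pa_\lambda$. We form an asymptotic sum in the usual way, by cutting
off the $j$th term to large $\lambda$. The remainder after $N$ terms is then
$O_0(\lambda^{-N/2})$, with the same symbol estimates, and the range of
$\cT_\delta(\lambda)$ lies in the spectral subspace $\nu\le2\lambda^\delta$.
Write $\cT_\delta=\cT_\delta(D_t)$.

\begin{theorem}[Propagation law]\label{thm:law}
There are constants $\kappa$, $\delta_0>0$ and operators $T_{jk}$ of order
$\kappa j$, determined by the metric on $0\le x\le x_0$, with
\begin{equation}\label{T01}
T_{00}=ie^{i\pi\nu},\qquad T_{11}=\tfrac i2(A_1T_{00}+T_{00}A_1),
\end{equation}
such that the following holds. For $0<\delta\le\delta_0$, every admissible
solution, and every $s\in\RR\cup\{\infty\}$,
\begin{gather}
L_\delta f_O-\cT_\delta f_I\in\CI(\RR\times Y),\label{law1}\\
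\WF_0^s(f_O)=\WF_0^s\bigl((1-L_{\delta/2})T_{00}f_I\bigr)\cup
\WF_0^s(\cT_\delta f_I).\label{law2}
\end{gather}
\end{theorem}

By Lemma~\ref{lem:data} this contains Theorem~\ref{thmB}. Let
$\Phi=\exp(-\pi H_{|\eta|})$ be the time $-\pi$ geodesic flow of $h_0$ on
$T^*Y\setminus0$. It is the canonical transformation of the Fourier integral
operator $e^{i\pi\nu}$.

\begin{theorem}[Nonfocusing solutions]\label{thm:nf}
Let $u$ be admissible and nonfocusing of order $r$ at time $\bar t$.

{\rm(i)} If $s<r+1$, then $\gamma_O(\bar t,\bar y)$ misses $\WF^s(u)$ if and
only if $(\bar t,\bar y)\notin\WF_0^s(e^{i\pi\nu}f_I)$.

{\rm(ii)} If $s\le r$, then $\gamma_O(\bar t,\bar y)$ misses $\WF^s(u)$ if
and only if $Bf_I\in\cZ^s(\bar t)$ for some $B\in\Psi^0(Y)$ which is elliptic
on $\Phi^{-1}(T^*_{\bar y}Y\setminus0)$.
\end{theorem}

Theorem~\ref{thmC} follows from (ii) by taking for $B$ a cutoff function
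supported near $G(\bar y)$. Both theorems are proved in \S\ref{sec:proof}.

\begin{theorem}[Diffracted wave]\label{thm:fund}
Let $E$ be the solution with $E=0$ and $\pa_tE=\boldsymbol\delta_{(x',y')}$
at $t=0$, where $0<x'<x_*$, and let $\bar y\notin G(y')$. Microlocally near
$\gamma_O(x',\bar y)$,
\[
E\equiv\frac1{4\pi i\,\rho(x,y)\rho(x',y')}\int_0^\infty
e^{i\lambda(t-x-x')}\theta(\lambda)\,a(x,y,\lambda)\,\frac{d\lambda}\lambda,
\]
where $a$ is a symbol with the expansion
\[
a\sim\sum_{0\le k\le j}\lambda^{-j}(\log\lambda)^ka_{jk}(x,y).
\]
The coefficients are smooth, and $a_{00}$, $a_{11}$ are the kernels of the
operators in \eqref{T01}, evaluated at $(y,y')$.
\end{theorem}

The conormality here is due to \cite{MW} and the leading term to
\cite{CT,FW}. The proof is in \S\ref{sec:examples}.

\section{Tangential frequency decomposition}\label{sec:decomp}

The operator $\Pi_c=\theta(D_t)\chi(\nu/(cD_t))$ is a classical
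pseudodifferential operator on $\RR\times Y$ \cite[Chapter XII]{Ta}. Hence
$p\notin\WF_0^s(w)$ exactly when $\varphi\Pi_cw\in H^s$ for some $c>0$ and
some $\varphi\in\CIc(\RR\times Y)$ equal to $1$ near $p$.

\begin{lemma}\label{lem:mult}
Let $\mathfrak m(\lambda,\mu)$ be even in $\mu$, supported in $\lambda\ge1$,
$|\mu|\le C\lambda$, and satisfy
$|\pa^\alpha\mathfrak m|\le C_\alpha\lambda^{-\delta|\alpha|}$ for some
$\delta>0$. Then $\mathfrak m(D_t,\nu)$ is bounded on each $H^s$, is
pseudolocal, and does not increase $\WF_0^s$. For a bounded family of such
symbols supported where $\lambda\sim\Lambda$, the kernel is
$O(\Lambda^{-\infty})$, with all derivatives, away from the diagonal.
\end{lemma}

\begin{proof}
Boundedness follows from the spectral theorem. Write $\mathfrak m(D_t,\nu)$
as the integral of $e^{it'D_t}\cos(\sigma\nu)$ against the Fourier transform
of $\mathfrak m$. Away from $(t',\sigma)=0$ this transform is a Schwartz
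function, and it is $O(\Lambda^{-\infty})$ in the second case. Since
$\cos(\sigma\nu)$ has unit propagation speed, the claims about the kernel
follow. The claim about $\WF^s_0$ follows because $\mathfrak m(D_t,\nu)$
commutes with $\Pi_c$.
\end{proof}

Let $\beta(\lambda)=\chi(\lambda)-\chi(2\lambda)$ for $\lambda>0$, and
$\beta(\lambda)=0$ otherwise. For dyadic numbers $\Lambda,K\ge2$ put
$w_{\Lambda,K}=\beta(D_t/\Lambda)\beta(\nu/K)w$.

\begin{definition}
A distribution $w$ is \emph{$s$-regular above $\delta$} at
$p\in\RR\times Y$ if, for some $c>0$ and some $\varphi\in\CIc$ equal to $1$
near $p$,
\[
\sum_{\Lambda^\delta\le K\le c\Lambda}
\Lambda^{2s}\|\varphi\,w_{\Lambda,K}\|_{L^2}^2<\infty .
\]
For $s=\infty$ we require this for all finite $s$, with fixed $c$ and
$\varphi$.
\end{definition}

\begin{lemma}\label{lem:dyadic}
Let $0<\delta<\delta'<1$.

{\rm(a)} If $p\notin\WF_0^s(w)$, then $w$ is $s$-regular above $\delta$ at
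$p$.

{\rm(b)} If $w$ is $s$-regular above $\delta$ at $p$, then
$p\notin\WF_0^s((1-L_{\delta'})w)$.

{\rm(c)} If, near $p$, $w$ lies in $H^{-k}(\RR;H^\sigma(Y))$ for a fixed $k$
and all $\sigma$, then $w$ is $\infty$-regular above $\delta$ at $p$.
\end{lemma}

\begin{proof}
For (a), write $w=\varphi\Pi_cw+(1-\varphi)\Pi_cw+(1-\Pi_c)w$. The first term
is in $H^s$ and is handled by orthogonality. The pieces of the second are
$O(\Lambda^{-\infty})$ near $p$, by Lemma~\ref{lem:mult}. Those of the third
vanish for $K\le c\Lambda/4$ and $\Lambda$ large.

For (b), let $w'$ be the sum of the $w_{\Lambda,K}$ over
$\Lambda^\delta\le K\le c\Lambda$, and choose $\tilde\beta\in\CIc((0,\infty))$
equal to $1$ on $\supp\beta$. The sum of
$\tilde\beta(D_t/\Lambda)\tilde\beta(\nu/K)(\varphi w_{\Lambda,K})$ over the
same range is in $H^s$ by almost orthogonality. By Lemma~\ref{lem:mult} it
differs from $w'$ by a function smooth near $p$. For small $c'$, the
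distribution $\Pi_{c'}(1-L_{\delta'})(w-w')$ is smooth, and (b) follows from
Lemma~\ref{lem:mult}.

In (c), the pieces are $O(\Lambda^kK^{-\infty})+O(\Lambda^{-\infty})$ near
$p$.
\end{proof}

\section{Propagation at high tangential frequency}\label{sec:high}

\begin{proposition}\label{prop:high}
Let $\varphi,\varphi'\in\CIc(\RR\times Y)$, with $\varphi'=1$ near
$\supp\varphi$. There are $c,C>0$ such that, for every admissible solution,
every $\delta>0$, and $\Lambda^\delta\le K\le c\Lambda$,
\[
\|\varphi\,(f_O)_{\Lambda,K}\|_{L^2}\le
C\sum_{\Lambda',K'}\|\varphi'\,(T_{00}f_I)_{\Lambda',K'}\|_{L^2}
+O(\Lambda^{-\infty}).
\]
The sum is over $\Lambda'/\Lambda,\ K'/K\in\{\frac12,1,2\}$. The same holds
with $f_O$ and $T_{00}f_I$ interchanged.
\end{proposition}

\begin{proof}
Put $\hbar=1/K$ and $\ep=K/\Lambda\le c$, and rescale by $t=\ep\tilde t$,
$x=\ep z$. Then $\hbar D_{\tilde t}=D_t/\Lambda$, and $\hbar^2\ep^2P$ becomes
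\[
\tilde P=(\hbar D_{\tilde t})^2-(\hbar D_z)^2
-z^{-2}\hbar^2\bigl(A(\ep z)-\tfrac14\bigr),
\]
with semiclassical principal symbol
$\tau^2-\xi^2-z^{-2}|\eta|^2_{h(\ep z)}$. We use symbols whose derivatives
are bounded uniformly in $\tilde t$, $z$ and $\ep$.

Replace $v$ by $\beta_0(D_t/\Lambda)v$, where $\beta_0\in\CIc((0,\infty))$
equals $1$ on $[\frac1{20},20]$. Only a bounded interval of $t$ is involved,
and $\Lambda\le\hbar^{-1/\delta}$. So by \eqref{eig} and elliptic regularity,
each Sobolev norm of $v$ on $\frac1{20}\le z\le x_1/\ep$ is polynomially
bounded in $1/\hbar$. Errors $O(\hbar^\infty)$ are $O(\Lambda^{-\infty})$,
and they remain so after integration over the ranges of $\tilde t$ and $z$.
We call them negligible.

Let $\beta'(\lambda)=\beta(\lambda/2)+\beta(\lambda)+\beta(2\lambda)$. Choose
$a_0,\dots,a_3\in\CIc(\RR_t\times\RR_\tau\times T^*Y)$ such that $a_0=1$ near
the support of $\varphi(t,y)\beta(\tau)\beta(|\eta|)$, $a_{i+1}=1$ near
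$\supp a_i$, and $\varphi'\beta'(\tau)\beta'(|\eta|)=1$ near $\supp a_3$.
They are quantized with $t=\ep\tilde t$, and their supports lie in the
interior of $\Omega=\{\frac1{10}\le\tau\le10,\ |\eta|\le10\}$. We shall
choose a large number $R$, and then take $c$ small.

\emph{Step 1: factorization in $z\ge R/2$.} There are tangential operators
$S_\pm(z)$ with bounded symbols, compactly supported in $(\tau,\eta)$ and
with real principal part, such that microlocally over $\Omega$
\[
\tilde P=-(\hbar D_z+B_\pm)(\hbar D_z-B_\pm),\qquad
B_\pm=\pm\bigl(\hbar D_{\tilde t}-z^{-2}S_\pm\bigr).
\]
Indeed, this identity is the Riccati equation
\[
2\hbar D_{\tilde t}\,S_\pm-z^{-2}S_\pm^2\pm z^2\hbar D_z(z^{-2}S_\pm)
=\hbar^2\bigl(A(\ep z)-\tfrac14\bigr).
\]
Its principal part is solved by
$|\eta|^2/\bigl(\tau+(\tau^2-|\eta|^2/z^2)^{1/2}\bigr)$, with $|\eta|$
measured in $h(\ep z)$. Each further order in $\hbar$ is solved by dividing
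by $2(\tau^2-|\eta|^2/z^2)^{1/2}$, which is bounded below on $\Omega$ for $R$
large.

Let $\zeta_1$ vanish for $z\le R/4$, equal $1$ for $R/2\le z\le x_0/\ep$, and
equal $\zeta(\ep z)$ beyond. Put
$v_\pm=\omega(\pm D_z/D_{\tilde t})\zeta_1v$. Over $\Omega$, the function
$\omega(\pm\xi/\tau)$ is $1$ near one branch of the characteristic set and
$0$ near the other. By ellipticity, first of $\tilde P$ and then of
$\hbar D_z+B_\pm$, the function $(\hbar D_z-B_\pm)v_\pm$ is negligible over
$\Omega$ for $R\le z\le x_0/\ep$. Hence
$\tilde v_\pm(\tilde t,z,y)=v_\pm(\tilde t\mp z,z,y)$ satisfies
\begin{equation}\label{firstorder}
(\hbar D_z\pm z^{-2}S_\pm)\tilde v_\pm=O(\hbar^\infty)
\quad\text{microlocally in }\Omega.
\end{equation}
Microlocally in $\Omega$ and up to negligible errors, the values of
$\tilde v_+$ and $\tilde v_-$ at $z=x_0/\ep$ are $f_I$ and $f_O$.

\emph{Step 2: the outer region.} In the variable $1/z$, equation
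\eqref{firstorder} is a semiclassical evolution equation with bounded symbol
on an interval of length at most $1/R$. Its Hamilton flow therefore moves
points by $O(1/R)$, uniformly in $\ep$.

Let $a$ be supported in the interior of $\Omega$, and let
$z_1\in[R,x_0/\ep]$. Solving transport equations as in Egorov's theorem
\cite[Chapter 11]{Zw} gives a bounded family $Q(z)$, with $Q(z_1)=\Op(a)$,
which commutes with the operator in \eqref{firstorder} up to negligible
terms. It is microsupported within $O(1/R)$ of $\supp a$. Since
$S_\pm-S_\pm^*=O(\hbar)$,
\[
\Bigl|\frac d{dz}\|Q\tilde v_\pm\|^2\Bigr|\le
Cz^{-2}\|Q\tilde v_\pm\|^2+O(\hbar^\infty).
\]
If $a'=1$ near $\supp a$ and $R$ is large, Gronwall's inequality gives
\begin{equation}\label{outer}
\|\Op(a)\tilde v_\pm(z_1)\|\le C\|\Op(a')\tilde v_\pm(z_2)\|+O(\hbar^\infty),
\qquad z_1,z_2\in[R,x_0/\ep].
\end{equation}

\emph{Step 3: the turning region.} At $\ep=0$, the quantities $\tau$ and
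$|\eta|$ are constant along a bicharacteristic of $\tilde P$, and
\[
z^2=(\tilde t-\tilde t_0)^2+\frac{|\eta|^2}{\tau^2},\qquad
\frac d{d\tilde t}(y,\eta)=-\frac{|\eta|}{\tau z^2}H_{|\eta|}.
\]
The integral of $|\eta|/(\tau z^2)$ over all $\tilde t$ is $\pi$, and the
part with $z\ge R$ contributes $O(1/R)$. Consider a bicharacteristic with
$\tau,|\eta|\in[\frac14,4]$, between an incoming and an outgoing point with
$|z-R|\le2$. It stays in $z\ge\frac1{16}$, it changes $\tilde t$ by $O(R)$,
and it maps $(y,\eta)$ to within $O(1/R)$ of $\Phi(y,\eta)$.

Now fix $R$ large. For $c$ small, depending on $R$, the same description
holds for all $\ep\le c$, with $z>\frac1{20}$, and the change in $t$ is
$O(cR)$. Thus the outgoing characteristic points over $\supp a_1$ with
$|z-R|\le2$ flow back to incoming points with $z=R+\frac12$ near which
$a_2\circ\Phi=1$.

Apply the semiclassical elliptic and propagation estimates
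\cite[Appendix E]{DZ} on unit intervals in $\tilde t$. The constants are
uniform, because $\tilde P$ is translation invariant in $\tilde t$ and
depends smoothly on $\ep\in[0,c]$ on the compact range of $z$ in question.
Squaring and summing over the $O(1/\ep)$ intervals gives
\begin{equation}\label{turn}
\int_R^{R+1}\|\Op(a_1)\tilde v_-\|^2\,dz\le
C\int_R^{R+1}\|\Op(a_2\circ\Phi)\tilde v_+\|^2\,dz+O(\hbar^\infty).
\end{equation}

\emph{Step 4.} Using \eqref{outer}, then \eqref{turn}, then \eqref{outer}
again, we get
\[
\|\Op(a_0)f_O\|\le C\|\Op(a_3\circ\Phi)f_I\|+O(\hbar^\infty).
\]
The operator $T_{00}$ is unitary. By Egorov's theorem on $Y$,
$T_{00}\Op(a_3\circ\Phi)T_{00}^{-1}$ is pseudodifferential and microsupported
in $\supp a_3$. The elliptic estimate now gives the stated inequality. For
the reverse inequality, follow the bicharacteristics in the other direction.
\end{proof}

Squaring and summing gives the following.

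\begin{corollary}\label{cor:high}
Let $0<\delta<\delta'<1$ and $s\in\RR\cup\{\infty\}$. If one of $f_O$ and
$T_{00}f_I$ is $s$-regular above $\delta$ at $p$, then the other is
$s$-regular above $\delta'$ at $p$.
\end{corollary}

\section{The model equation}\label{sec:model}

In the variable $z=\lambda x$, the operator $\lambda^{-2}(D_x^2+V-\lambda^2)$
has the Taylor expansion
\begin{equation}\label{inner}
P_0+\sum_{i\ge1}\lambda^{-i}z^{i-2}A_i,\qquad
P_0=D_z^2+z^{-2}(\nu^2-\tfrac14)-1.
\end{equation}
We construct an operator-valued formal solution, and keep count of the
tangential derivatives lost.

Let $\cJ_\mu(z)=\sqrt{\pi z/2}\,J_\mu(z)$ and
$\cH_\mu(z)=\sqrt{\pi z/2}\,H^{(1)}_\mu(z)$. Then
$\cJ_\mu=\operatorname{Re}\cH_\mu$, $\cJ_\mu\cH_\mu'-\cJ_\mu'\cH_\mu=i$, and
$\cH_\mu(z)=e^{i(z-\pi\mu/2-\pi/4)}+o(1)$ at infinity. Fix
$\gamma\in(0,\frac12)$ smaller than every positive eigenvalue of $\nu$, and
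write $\hat z=\min(z,1)$.

\begin{lemma}\label{lem:bessel}
For eigenvalues $\mu$ of $\nu$, we have $|\cJ_\mu(z)|\le C\ang\mu^{1/2}$ for
all $z$, and $|\cH_\mu(z)|\le C\ang\mu^{1/2}$ for $z\ge\ang\mu$. If $\mu>0$
and $z\le z'$, then
\[
|\cJ_\mu(z)\cH_\mu(z')|\le C\ang\mu\,\hat z^{1/2+\gamma}\,\hat z'^{\,1/2-\gamma}.
\]
\end{lemma}

\begin{proof}
For the finitely many $\mu<2$ this follows from the behaviour of Bessel
functions at $0$ and $\infty$. Let $\mu\ge2$. Then $|\cH_\mu|$ is decreasing,
$H^{(1)}_\mu(\mu)$ is bounded, and $J_\mu$ is positive and increasing on
$(0,\mu]$; see \cite[\S\S13.74, 8.2, 15.3]{Wa}. Hence
$|\cH_\mu|\le C\mu^{1/2}$ on $[\mu,\infty)$, and $|\cJ_\mu|\le C\mu^{1/2}$
everywhere.

For $z\le1$ the power series gives
$zJ_\mu'/J_\mu=\mu-zJ_{\mu+1}/J_\mu\ge1$. Therefore
\[
\cJ_\mu(z)/\cJ_\mu(z')\le(\hat z/\hat z')^{3/2},\qquad z\le z'\le\mu.
\]
This proves the last assertion when $z'\ge\mu$. When $z'\le\mu$, integrate
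$(\cH_\mu/\cJ_\mu)'=i\cJ_\mu^{-2}$ to get
\[
|\cJ_\mu(z')\cH_\mu(z')|\le
\hat z'^{\,3}\,\cJ_\mu(\mu)|\cH_\mu(\mu)|
+\int_{z'}^\mu(\hat z'/\hat\sigma)^3\,d\sigma\le C\mu\hat z',
\]
and multiply by $\cJ_\mu(z)/\cJ_\mu(z')$.
\end{proof}

By a \emph{formal series} in $z$ we mean an expression
\[
\hat w=\sum_\pm\sum_{d\le d_0}e^{\pm iz}z^dp_d^\pm(\log z),\qquad d\in\ZZ,
\]
where the $p_d^\pm$ are polynomials whose coefficients are operators on $Y$.
Its \emph{constant terms} are $p_0^\pm(0)$, and $\hat w^{>d}$ is the sum of
the terms with exponent greater than $d$. Let $\pa$ denote differentiation in
$\log z$. If $\hat F$ has coefficients $F_d^\pm$, the equation
$P_0\hat w=\hat F$ reads
\begin{equation}\label{rec}
\mp2i(d+\pa)p_d^\pm=F^\pm_{d-1}
-\bigl(\nu^2-\tfrac14-(d+\pa)(d+1+\pa)\bigr)p^\pm_{d+1}.
\end{equation}
On polynomials, $d+\pa$ is invertible for $d\ne0$. For $d=0$ it is onto, and
its kernel is the constants. So there is exactly one formal solution with
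given constant terms.

\begin{definition}
An operator-valued function $w(z)$ has \emph{weight $q$} if there is a formal
series $\hat w$ in which $p^\pm_d$ has order $q-2d$, and
\[
w-\hat w^{>d}=O_{q-2d}(z^{d+1/2})\quad\text{on }z\ge1,\quad
\text{for all }d\le0.
\]
It is \emph{regular of order $q$} if on $(0,1]$ it equals
$z^{1/2}c+\tilde w$, where $c$ has order $q$, $\nu c=0$, and both $\tilde w$
and $z\tilde w'$ are $O_q(z^{1/2+\gamma})$.
\end{definition}

If $w$ has weight $q$ and $i\ge1$, then $z^{i-2}A_iw$ has weight $q+2i$.

\begin{lemma}\label{lem:solve}
Let $F$ be continuous, of weight $q$, and $O_q(z^{-1/2})$ on $(0,1]$. Then
$P_0w=F$ has a solution which has weight $q+7$ and is regular of order $q+7$,
and $P_0\hat w=\hat F$.
\end{lemma}

\begin{proof}
Let $\hat w$ be the formal solution with constant terms zero. By \eqref{rec},
$p_d^\pm$ has order $q+2-2d$, and
$F-P_0\hat w^{>d}=O_{q+2-2d}(z^{d-1/2})$ for $d\le0$. Thus
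$F^\sharp=F-P_0(\theta(z)\hat w^{>-1})$ is $O_{q+4}(z^{-1/2})$ on $(0,1]$ and
$O_{q+4}(z^{-3/2})$ on $[1,\infty)$. Set
\[
w(z)=\theta(z)\hat w^{>-1}(z)
+i\int_0^\infty\cJ_\nu(\min(z,z'))\,\cH_\nu(\max(z,z'))\,F^\sharp(z')\,dz'.
\]
Then $P_0w=F$.

On the complement of $\ker\nu$, Lemma~\ref{lem:bessel} shows that the
integral is $O_{q+5}(\hat z^{1/2+\gamma})$. On $\ker\nu$ it is bounded, and
it equals $z^{1/2}c+O_{q+4}(z^{3/2}|\log z|)$ near $0$, since
$\cJ_0=\sqrt{\pi z/2}\,(1+O(z^2))$ and $\cH_0=O(z^{1/2}|\log z|)$. The
equation and the inequality
$\|z\tilde w'(z)\|\le C\sup_{[z/2,z]}(\|\tilde w\|+z^2\|\tilde w''\|)$ bound
the derivative, with the loss of two more orders. So $w$ is regular of order
$q+7$.

After projection onto any eigenspace of $\nu$, the integral term equals
$i\cH_\nu(z)c'+o(1)$ as $z\to\infty$, where
$c'=\int_0^\infty\cJ_\nu F^\sharp$ has order $q+5$. Replace $\hat w$ by the
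formal solution with $p_0^+(0)=ie^{-i\pi\nu/2-i\pi/4}c'$ and $p_0^-(0)=0$.
Now $p_d^\pm$ has order $q+5-2d$, and the remainders $R_d=w-\hat w^{>d}$
satisfy
\[
R_0=O_{q+5}(z^{1/2}),\qquad P_0R_d=O_{q+5-2d}(z^{d-1/2}).
\]
For $d\le-1$, each eigenspace component of $R_d$ tends to $0$ at infinity.

We estimate $R_d$, $d\le-1$, by composing on the left with two spectral
projections of $\nu$. Where $\ang\nu^2\le z$, variation of constants writes
$R_d(z)$ as the integral of $P_0R_d$ over $[z,\infty)$ against the kernel
$\pm\operatorname{Im}\bigl(\overline{\cH_\nu(z)}\cH_\nu(z')\bigr)$. This
kernel is $O(\ang\nu)$, so we get $O_{q+6-2d}(z^{d+1/2})$. Where
$\ang\nu^2>z$, write $R_d$ as $R_0$ minus the terms with exponents
$d<d'\le0$. Each summand is $O_{q+5-2d'}(z^{d'+1/2})$ for some such $d'$, and
multiplying by $(\ang\nu^2/z)^{d'-d}\ge1$ gives $O_{q+5-2d}(z^{d+1/2})$.
\end{proof}

\begin{proposition}\label{prop:inner}
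There are operator-valued functions $w_l(z)$, $l\ge0$, of weight $9l+9$ and
regular of order $9l+9$, such that $w_0=2\cJ_\nu$ and
\begin{equation}\label{hier}
P_0w_l=-\sum_{i=1}^lz^{i-2}A_iw_{l-i}.
\end{equation}
The exponents in $\hat w_l$ are at most $l$, and the constant terms of
$\hat w_0$ are $e^{\mp i(\pi\nu/2+\pi/4)}$. The expansions at infinity may be
differentiated once, with the loss of two orders.
\end{proposition}

\begin{proof}
The function $w_0$ is regular because
$|J_\mu(z)|\le(z/2)^\mu/\Gamma(\mu+1)$. The last paragraph of the preceding
proof, with $F=0$ and $R_0=w_0=O_1(1)$, gives its weight. Inductively, the
right side of \eqref{hier} has weight $9l+2$, has exponents at most $l-2$,
and is $O_{9l+2}(z^{-1/2})$ on $(0,1]$. So Lemma~\ref{lem:solve} applies.
Finally, the equation for $R_d$ bounds $R_d''$, and hence $R_d'$.
\end{proof}

\section{Expansion at low tangential frequency}\label{sec:low}

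Let $\cR$ be the ring of formal sums
$\sum_{k\le j}\lambda^{-j}(\log\lambda)^kB_{jk}$ in which $B_{jk}$ has order
$\kappa j$, where $\kappa=18$. It is closed under adjoints. An element is
invertible in $\cR$ if $B_{00}$ has an inverse of order $0$. A superscript
$N$ will denote truncation to the first $N$ powers of $1/\lambda$.

Away from the tip, $D_x^2+V-\lambda^2$ annihilates the formal series
\[
W_\pm=e^{\pm i\lambda x}\sum_{j\ge0}\lambda^{-j}U_j^\pm(x),\qquad
U_0^\pm=\Id,\quad\pm2i\,\pa_xU_j^\pm=(V-\pa_x^2)U_{j-1}^\pm.
\]
Here $U_j^\pm(x)$ is a differential operator of order at most $2j$. By
induction, its coefficients have differentiable expansions as $x\to0$,
\[
U_j^\pm\sim\sum_{l\ge0}x^{l-j}U^\pm_{jl}(\log x),\qquad
\deg U^\pm_{jl}\le\min(j,l),
\]
since integration raises the degree in $\log x$ only in the term $l=j$. We
fix the constants of integration by $U_{jj}^\pm(0)=0$ for $j\ge1$. Then
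$U^\pm_{11}(\log x)=\pm\frac1{2i}A_1\log x$.

Substituting $x=z/\lambda$ gives
\[
\hat W_\pm=e^{\pm iz}\sum_{j,l}\lambda^{-l}z^{l-j}
U^\pm_{jl}(\log z-\log\lambda).
\]
With $\lambda^{-1}$ and $\log\lambda$ treated as independent indeterminates,
this is a formal solution for \eqref{inner}. Its constant term is
\[
\Theta_\pm=\sum_l\lambda^{-l}U_{ll}^\pm(-\log\lambda)
=\Id\mp\tfrac1{2i}\lambda^{-1}\log\lambda\;A_1+\dotsb\in\cR.
\]
The series $\hat w=\sum\lambda^{-l}\hat w_l$ from
Proposition~\ref{prop:inner} is another formal solution. Its constant terms
$c_\pm$ lie in $\cR$ and contain no $\log\lambda$. By \eqref{rec} and
induction on the power of $1/\lambda$, a formal solution is determined by its
constant terms. Hence
\begin{equation}\label{match}
\hat w=\hat W_+C_++\hat W_-C_-,\qquad C_\pm=\Theta_\pm^{-1}c_\pm\in\cR.
\end{equation}

Let $u_\lambda$ be a normalized eigenfunction of $\Delta$ with eigenvalue
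$\lambda^2$, where $\lambda\ge2$, and put $v=\rho u_\lambda$. The data of
$e^{i\lambda t}v$ are $e^{i\lambda t}$ times the functions
\[
b_I=e^{-i\lambda x_0}\bigl(\omega(D_x/\lambda)\zeta v\bigr)(x_0),\qquad
b_O=e^{i\lambda x_0}\bigl(\omega(-D_x/\lambda)\zeta v\bigr)(x_0).
\]

\begin{proposition}\label{prop:low}
There is an element
$T=\sum\lambda^{-j}(\log\lambda)^kT_{jk}$ of $\cR$ satisfying \eqref{T01},
and a constant $C_0$, such that for all $N\ge1$ and all such eigenfunctions
\[
\|b_O-T^Nb_I\|_{H^{-C_0N}(Y)}\le C_N\lambda^{C_0-N/2}.
\]
\end{proposition}

\begin{proof}
Call an operator \emph{small} if it is $O_{CN}(\lambda^{C-N/2})$, and call a
distribution on $Y$ small if its norm in $H^{-CN}$ is $O(\lambda^{C-N/2})$.
Here $C$ is independent of $N$, though the implied constants need not be.
Truncations of elements of $\cR$ are $O_{CN}(1)$, and truncation respects
products up to small errors.

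Since $\|du_\lambda\|_{L^2}=\lambda$, the Cauchy--Schwarz inequality in $x$
gives
\begin{equation}\label{vbound}
\|v(x)\|_{L^2(Y)}\le C\lambda\,x^{1/2}\ang{\log x}^{1/2},\qquad 0<x\le x_1.
\end{equation}
The equation then gives $\|v'(x)\|_{H^{-2}}\le C\lambda^3$ for
$\lambda^{-1/2}\le x\le x_1$. For an operator-valued function $W(x)$, define
the Wronskian $[W,v]=\lambda^{-1}(W^*v'-(W')^*v)$. Since $V$ is symmetric,
\begin{equation}\label{wr}
\pa_x[W,v]=\lambda^{-1}\bigl((D_x^2+V-\lambda^2)W\bigr)^*v.
\end{equation}

\emph{Step 1: the inner region.} Let
$w^N=\sum_{l<N}\lambda^{-l}w_l(\lambda x)$. We claim that $[w^N,v]\to0$
weakly as $x\to0$. For $b\in\CI(Y)$ put $\tilde u=\rho^{-1}w^Nb$. Then
\[
\lambda\ang{[w^N,v],b}=\int_Y\rho^2\bigl(\pa_xu_\lambda\,\overline{\tilde u}
-u_\lambda\,\overline{\pa_x\tilde u}\bigr)\,dh_0 .
\]
Because the $w_l$ are regular, $\tilde u=c+O(x^{\gamma-(n-2)/2})$, where $c$
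is a constant which vanishes unless $n=2$. The error obeys the same bound
after applying $x\pa_x$ or $\pa_y$. Thus $\tilde u$, cut off away from the
tip, lies in the form domain of $\Delta$. By Green's formula and the
eigenvalue equation, the first term of the integral tends to $0$. The second
does too, by \eqref{vbound} and the bound
$\rho\,\pa_x\tilde u=O(x^{\gamma-1/2})$. This proves the claim.

By \eqref{hier},
\[
(D_x^2+V-\lambda^2)w^N=\lambda^2\sum_{l<N}\lambda^{-l}z^{-2}
\Bigl(A(z/\lambda)-\sum_{i<N-l}(z/\lambda)^iA_i\Bigr)w_l(z).
\]
This is $O_{CN}(\lambda^{2-N}z^{-1/2})$ for $z\le1$, and
$O_{CN}(\lambda^{2-N}z^{N-3/2})$ for $1\le z\le\lambda^{1/2}$. Integrating
\eqref{wr}, we find that $[w^N,v]$ is small at $x=\lambda^{-1/2}$.

\emph{Step 2: the outer region.} We have
\[
(D_x^2+V-\lambda^2)W_\pm^N=
e^{\pm i\lambda x}\lambda^{1-N}(V-\pa_x^2)U^\pm_{N-1}
=O_{2N}(\lambda^{1-N}x^{-N-1}),
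\]
which is small for $x\ge\lambda^{-1/2}$. So on $[\lambda^{-1/2},x_1]$ the
Wronskians $[W_\pm^N,v]$ differ by small amounts from their values
$\alpha_\pm$ at $x_0$.

\emph{Step 3: matching.} At $x=\lambda^{-1/2}$, that is $z=\lambda^{1/2}$,
the monomial $\lambda^{-l}z^{l-j}$ equals $\lambda^{-(l+j)/2}$. Expand each
$w_l$ in $w^N$, and each $U_j^\pm$ in $W^N_\pm$, keeping the monomials with
$j,l<N$. The remainders and their first derivatives are small, by
Proposition~\ref{prop:inner} with $d=l-N$ and by the expansion of $U_j^\pm$.
In $w^N-W_+^NC_+^N-W_-^NC_-^N$ all monomials with $l+j<N$ cancel, by
\eqref{match}, and the others are small. Taking the Wronskian with $v$ and
using Steps 1 and 2, we conclude that
\begin{equation}\label{relation}
(C_+^N)^*\alpha_++(C_-^N)^*\alpha_-\quad\text{is small.}
\end{equation}

\emph{Step 4: the data.} On $\supp\zeta$, the pair
$e^{\pm i\lambda x}[W_\pm^N,v]$ is obtained from $(v,v'/\lambda)$ by a
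$2\times2$ matrix of polynomials in $1/\lambda$. The coefficient of
$\lambda^{-j}$ is a differential operator of order at most $2j$, smooth in
$x$, and the leading terms give $v'/\lambda\pm iv$. Inverting this matrix as
a power series, we obtain, up to a small error,
\[
v=e^{i\lambda x}Q_+^N(x)\alpha_++e^{-i\lambda x}Q_-^N(x)\alpha_-.
\]
Here $Q_\pm(x)=\pm\frac1{2i}+\dotsb$ lies in $\cR$ and contains no
logarithms. It follows that $b_I=Q_+^N(x_0)\alpha_+$ and
$b_O=Q^N_-(x_0)\alpha_-$, up to small errors. With \eqref{relation}, this
proves the estimate for
\begin{equation}\label{T}
T=-Q_-(x_0)\,(C_-^*)^{-1}C_+^*\,Q_+(x_0)^{-1}.
\end{equation}
Finally, if we omit the terms in $\lambda^{-1}$ without a logarithm and all
later terms, then
\[
C_\pm=\bigl(\Id\pm\tfrac1{2i}\lambda^{-1}\log\lambda\;A_1\bigr)
e^{\mp i(\pi\nu/2+\pi/4)}.
\]
Substituting this in \eqref{T} gives \eqref{T01}.
\end{proof}

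In \eqref{T}, the outer factors are series of differential operators, and
$C_\pm$ depend only on the Taylor series of $h$ at $x=0$.

\section{Proof of the propagation law}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Take $\delta_0=\frac14\min(C_0^{-1},\kappa^{-1})$. Since
$L_\delta(\lambda)=O_{-C_0N}(\lambda^{N/4})$, Proposition~\ref{prop:low}
shows that $L_\delta(\lambda)b_O-\cT_\delta(\lambda)b_I$ is
$O(\lambda^{C_0-N/4})$ in $L^2(Y)$ for every $N$. Its tangential frequency is
at most $2\lambda^\delta$, so it is $O(\lambda^{-\infty})$ in $\CI(Y)$.
Summing over \eqref{eig} proves \eqref{law1}.

Suppose that $p\notin\WF_0^s(f_O)$. By \eqref{law1} and
Lemma~\ref{lem:mult}, $p\notin\WF_0^s(\cT_\delta f_I)$. By
Lemma~\ref{lem:dyadic}(a) and Corollary~\ref{cor:high}, $T_{00}f_I$ is
$s$-regular above $\delta/4$ at $p$. Lemma~\ref{lem:dyadic}(b) then gives
$p\notin\WF_0^s((1-L_{\delta/2})T_{00}f_I)$.

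Conversely, suppose that $p$ lies in neither set on the right of
\eqref{law2}. Then $p\notin\WF^s_0(L_\delta f_O)$, by \eqref{law1}. The
dyadic pieces of $T_{00}f_I$ and of $(1-L_{\delta/2})T_{00}f_I$ coincide for
$K\ge\Lambda^{3\delta/5}$ and $\Lambda$ large. So $T_{00}f_I$ is $s$-regular
above $3\delta/5$ at $p$, by Lemma~\ref{lem:dyadic}(a). By
Corollary~\ref{cor:high}, $f_O$ is $s$-regular above $4\delta/5$ there, and
Lemma~\ref{lem:dyadic}(b) gives $p\notin\WF_0^s((1-L_\delta)f_O)$. Hence
$p\notin\WF_0^s(f_O)$.
\end{proof}

We next express nonfocusing in terms of the incoming data.

\begin{lemma}\label{lem:nf}
If \eqref{NF} holds, there are $M\ge0$ and $\vartheta\in\CIc(\RR)$, equal to
$1$ near $\bar t$, such that $\vartheta f_I\in H^r(\RR;H^{-M}(Y))$.
\end{lemma}

\begin{proof}
Let $Z=(1+\Delta_Y)^{-N}$ and $w=Zv=(Z\rho Z^{-1})Zu$. By
Lemma~\ref{lem:tang}, $w$ is microlocally in $H^r$ at the points of all the
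rays $\gamma_I(\bar t,y)$ over $x_0$, and it is microlocally smooth at
non-characteristic points with $\eta=0$. Moreover
\[
Pw=-x^{-2}[A(x),Z]Z^{-1}w,\qquad [A(x),Z]Z^{-1}\in\Psi^1(Y),
\]
so $Pw$ is microlocally in $H^{r-1}$ at the former points. By
Lemma~\ref{lem:data}, $Zf_I\in\cZ^r(\bar t)$. Hence
$\vartheta\Pi_cZf_I\in H^r(\RR\times Y)$ for suitable $\vartheta$ and $c$,
which gives the claim for $\vartheta\Pi_cf_I$. Apart from finitely many
smooth terms, $(1-\Pi_c)f_I$ has $\nu\ge cD_t$ on its spectrum. By
\eqref{eig}, it has any prescribed number of $t$-derivatives with values in
$H^{-M}(Y)$ once $M$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nf}]
Take $M$ from Lemma~\ref{lem:nf}, and choose $\delta\le\delta_0$ with
$1-\delta(\kappa+M)>s-r$. By \eqref{Tdelta},
$\cT_\delta(\lambda)-L_\delta(\lambda)T_{00}$ is a symbol of order $r-s$ in
$\lambda$, with values in the operators from $H^{-M}(Y)$ to $L^2(Y)$. Its
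range lies in $\nu\le2\lambda^\delta$, and the associated operator is
pseudolocal in $t$. Therefore $\cT_\delta f_I-L_\delta T_{00}f_I$ is in $H^s$
near $\{\bar t\}\times Y$. By Lemma~\ref{lem:mult}, every $w$ satisfies
\[
\WF_0^s(w)=\WF_0^s((1-L_{\delta/2})w)\cup\WF_0^s(L_\delta w).
\]
Taking $w=T_{00}f_I$ and comparing with \eqref{law2} proves (i).

Now let $s\le r$. By (i), the ray misses $\WF^s(u)$ if and only if
$\psi e^{i\pi\nu}f_I\in\cZ^s(\bar t)$ for some $\psi\in\CI(Y)$ with
$\psi(\bar y)\ne0$. By Lemma~\ref{lem:tang} this is equivalent to
$B_\psi f_I\in\cZ^s(\bar t)$, where $B_\psi=e^{-i\pi\nu}\psi e^{i\pi\nu}$. By
Egorov's theorem, $B_\psi$ lies in $\Psi^0(Y)$ and is elliptic on
$\Phi^{-1}(T^*_{\bar y}Y\setminus0)$. This proves necessity in (ii).

If $B$ is elliptic on that set and $\supp\psi$ is small, then
$B_\psi=B'B+B''$ with $B'\in\Psi^0(Y)$ and $B''\in\Psi^{-\infty}(Y)$.
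Lemma~\ref{lem:nf} gives $B''f_I\in\cZ^s(\bar t)$, and sufficiency follows.
\end{proof}

\section{The fundamental solution and counterexamples}\label{sec:examples}

The operator $\cT_\delta$ maps $\cZ^\infty(\bar t)$ to distributions that are
smooth near $\{\bar t\}\times Y$. Indeed, it is pseudolocal in $t$. Also
$\cT_\delta(1-\Pi_c)$ is smoothing, because for large $\lambda$ and each
$\sigma\ge0$ we have $\cT_\delta(\lambda)=O_{-\sigma}(\lambda^{\delta\sigma})$
and $1-\Pi_c(\lambda)=O_\sigma(\lambda^{-\sigma})$. By Lemma~\ref{lem:tang},
$T_{00}$ preserves $\cZ^\infty(\bar t)$. So when working at time $\bar t$ we
may change $f_I$ by an element of $\cZ^\infty(\bar t)$.

We first show that the operators $T_{jk}$ move singularities on $Y$ no
further than $T_{00}$ does.

\begin{lemma}\label{lem:pseudolocal}
If $b$ is a distribution on $Y$ and $T_{00}b$ is smooth near $\bar y$, then
every $T_{jk}b$ is smooth near $\bar y$.
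\end{lemma}

\begin{proof}
By Lemma~\ref{lem:data}(ii) we may take
$f_I=\boldsymbol\delta(t)\otimes b$ modulo $\cZ^\infty(0)$. By
Lemma~\ref{lem:dyadic} and Corollary~\ref{cor:high},
$(0,\bar y)\notin\WF_0^\infty((1-L_{\delta'})f_O)$ for every $\delta'>0$.
Hence $(L_\delta-L_{\delta/2})f_O$, whose wavefront set lies in
$\{\tau>0,\ \eta=0\}$, is smooth near $(0,\bar y)$. By \eqref{law1}, the
symbol $F(\lambda)=(\cT_\delta(\lambda)-\cT_{\delta/2}(\lambda))b$ is then
$O(\lambda^{-\infty})$ on a neighbourhood of $\bar y$.

Let $\psi$ be supported in that neighbourhood. For $K$ large, put
$\Lambda=K^{4/(3\delta)}$ and let $\lambda\in[\Lambda,2\Lambda]$. Then
$\psi\beta(\nu/K)F(\lambda)=O(\Lambda^{-\infty})$. On the support of
$\beta(\nu/K)$ we have $L_\delta(\lambda)=1$ and $L_{\delta/2}(\lambda)=0$.
Therefore
\[
\sum_{k\le j<N}\lambda^{-j}(\log\lambda)^k\,\psi\beta(\nu/K)T_{jk}b
=O(\Lambda^{C-N/2})\quad\text{in }L^2(Y),
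\]
with $C$ independent of $N$. Write $\lambda=\Lambda\sigma$. The functions
$\sigma^{-j}(\log\sigma)^k$ are linearly independent on $[1,2]$, so
$\psi\beta(\nu/K)T_{jk}b=O(\Lambda^{C+j+1-N/2})$. As $N$ is arbitrary, this
is $O(K^{-\infty})$, and $\psi T_{jk}b$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fund}]
Take $x_0=x'$. For small $t$, $E$ is a classical Lagrangian distribution
associated with the flowout from the pole. Its nearly radial bicharacteristics
cross $x=x'$ transversally, at $t=0$ and $y=y'$. So modulo $\cZ^\infty(x')$,
$f_I$ is a classical conormal distribution at the point $(x',y')$, with
amplitude of order $-1$. Freezing coefficients shows that the principal
amplitude at $\eta=0$ is $(2i\lambda\rho(x',y'))^{-1}$. Taylor expansion of
the amplitude at $\eta=0$ gives
\[
f_I\equiv\frac1{2\pi}\int e^{i\lambda(t-x')}b(\lambda)\,d\lambda,\qquad
b(\lambda)\sim\frac1{2i\lambda\rho(x',y')}\sum_{l\ge0}\lambda^{-l}b_l.
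\]
Here $b_0=\boldsymbol\delta_{y'}$, each $b_l$ is supported at $y'$, and the
remainder after $N$ terms is a symbol of order $-1-N$ with values in
$H^{-N-n}(Y)$.

The kernel of $T_{00}$ is smooth near $(\bar y,y')$. By
Lemma~\ref{lem:dyadic}(a) and (c), $T_{00}f_I$ is therefore $\infty$-regular
above $\delta/2$ at $(x',\bar y)$. By Corollary~\ref{cor:high},
Lemma~\ref{lem:dyadic}(b) and \eqref{law1}, $f_O\equiv\cT_\delta f_I$
microlocally at $(x',\bar y;1,0)$.

The amplitude of $\cT_\delta f_I$ is $\cT_\delta(\lambda)b(\lambda)$. If both
factors are truncated after $N$ terms, the error is a symbol with values in
$H^\sigma(Y)$ whose order tends to $-\infty$ with $N$, for each $\sigma$. By
Lemma~\ref{lem:pseudolocal}, each $T_{jk}b_l$ is smooth near $\bar y$. Near
that point it therefore differs from $L_\delta(\lambda)T_{jk}b_l$ by
$O(\lambda^{-\infty})$, with all derivatives. This is the asserted expansion
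on the surface $x=x'$.

Applying the series of differential operators $W_-(x)W_-(x')^{-1}$ to the
amplitude gives a microlocal solution of \eqref{P} along the outgoing ray,
with the same outgoing data as $\rho E$. The two agree microlocally along the
ray, by Lemma~\ref{lem:data}(i) and H\"ormander's propagation theorem. Apart
from its phase this series is $\Id+O(\lambda^{-1})$ and contains no
$\log\lambda$, so it does not change $a_{00}$ or $a_{11}$.
\end{proof}

To complete the proof of Theorem~\ref{thmA}, take $Y=\RR/4\pi\ZZ$ and
$h(x)=(1+x)^2dy^2$. Then $\nu=|D_y|$, and \eqref{A} gives
$A_1=-2D_y^2+\frac12$. Abel summation of the Fourier series shows that, for
$y-y'\ne\pm\pi$,
\[
T_{00}(y,y')=-\frac1{4\pi}\sec\frac{y-y'}2,\qquad
T_{11}(y,y')=iA_1T_{00}(y,y')=-\frac i{4\pi}\sec^3\frac{y-y'}2.
\]
The first of these is Sommerfeld's coefficient. The second is nowhere zero.

Finally we show that the ranges of $s$ in Theorems~\ref{thmC}
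and~\ref{thm:nf}(i) cannot be enlarged. The first example is a variant of the
one at the end of \cite{MW}.

\begin{proposition}\label{prop:sharp}
Let $r\in\RR$.

{\rm(a)} Suppose that the kernel of $e^{i\pi\nu}$ is nonzero at
$(\bar y,y')$ for some $y'\notin G(\bar y)$. Then there is an admissible
solution which is nonfocusing of order $r$ at time $0$, is microlocally
smooth on $\gamma_I(0,y)$ for all $y\in G(\bar y)$, and satisfies
$\gamma_O(0,\bar y)\subset\WF^s(u)$ for every $s>r$.

{\rm(b)} There are a conic surface, a point $\bar y$, and an admissible
solution which is nonfocusing of order $r$ at time $0$, such that
\[
(0,\bar y)\notin\WF_0^\infty(e^{i\pi\nu}f_I)\quad\text{and}\quad
\gamma_O(0,\bar y)\subset\WF^{r+1}(u).
\]
\end{proposition}

\begin{proof}
Let $e(t)$ have Fourier transform
$\theta(\lambda/2)\lambda^{-r-1/2}(\log\lambda)^{-1}$. Then $e$ is in $H^r$
and is singular only at $t=0$. Near $0$ it is not in $H^s$ for any $s>r$, and
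$(\log D_t)e$ is not in $H^r$. For $b\in\CI(Y)$, Lemma~\ref{lem:data}
provides a solution with $f_I=e\otimes b$ modulo $\cZ^\infty(0)$. It
satisfies \eqref{NF} with $N=0$.

For (a), choose $b$ supported near $y'$ with $(e^{i\pi\nu}b)(\bar y)\ne0$,
and apply Theorem~\ref{thm:nf}(i) with $r<s<r+1$.

For (b), take $Y=\RR/4\pi\ZZ$ and $h(x)=(1+x\sin(y/2))^2dy^2$. The principal
symbol of $A_1$ is $-2\sin(y/2)\eta^2$. By Egorov's theorem, that of
$T_{00}A_1T_{00}^{-1}$ is $-2\cos(y/2)\,\eta|\eta|$, which is not a
polynomial in $\eta$. So
\[
T_{11}T_{00}^{-1}=\tfrac i2\bigl(A_1+T_{00}A_1T_{00}^{-1}\bigr)
\]
is not a differential operator, and by Peetre's theorem it is not local.
There are thus $\psi\in\CI(Y)$ and $\bar y\notin\supp\psi$ such that
$\bar y\in\supp(T_{11}T_{00}^{-1}\psi)$. Take $b=T_{00}^{-1}\psi$. Then
$T_{00}(e\otimes b)$ vanishes near $\bar y$. Since $b$ is smooth, near
$(0,\bar y)$ we have
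\[
\cT_\delta f_I=D_t^{-1}(\log D_t)e\otimes T_{11}b\quad\bmod H^{r+1}.
\]
Hence $(0,\bar y)\in\WF_0^{r+1}(\cT_\delta f_I)$, and
Theorem~\ref{thm:law} gives $\gamma_O(0,\bar y)\subset\WF^{r+1}(u)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} J.-M. Bony, \emph{Second microlocalization and propagation of
singularities for semilinear hyperbolic equations}, Hyperbolic equations and
related topics (Katata/Kyoto, 1984), Academic Press, 1986, 11--49.

\bibitem{Ch} J. Cheeger, \emph{Spectral geometry of singular Riemannian
spaces}, J. Differential Geom. \textbf{18} (1983), 575--657.

\bibitem{CT} J. Cheeger and M. Taylor, \emph{On the diffraction of waves by
conical singularities I, II}, Comm. Pure Appl. Math. \textbf{35} (1982),
275--331, 487--529.

\bibitem{Chen} X. Chen, \emph{The semiclassical resolvent on conic manifolds
and application to Schr\"odinger equations}, arXiv:2009.12895.

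\bibitem{DZ} S. Dyatlov and M. Zworski, \emph{Mathematical theory of
scattering resonances}, Amer. Math. Soc., 2019.

\bibitem{FHH} G. A. Ford, A. Hassell and L. Hillairet, \emph{Wave propagation
on Euclidean surfaces with conical singularities. I: Geometric diffraction},
J. Spectr. Theory \textbf{8} (2018); arXiv:1505.01043.

\bibitem{FW} G. A. Ford and J. Wunsch, \emph{The diffractive wave trace on
manifolds with conic singularities}, Adv. Math. \textbf{304} (2017);
arXiv:1411.6913.

\bibitem{Hi} P. Hintz, \emph{Semiclassical propagation through cone points},
Anal. PDE \textbf{17} (2024), 3477--3550.

\bibitem{Ho} L. H\"ormander, \emph{The analysis of linear partial
differential operators I, III}, Springer, 1983, 1985.

\bibitem{MVW1} R. Melrose, A. Vasy and J. Wunsch, \emph{Propagation of
singularities for the wave equation on edge manifolds}, Duke Math. J.
\textbf{144} (2008), 109--193.

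\bibitem{MVW2} R. Melrose, A. Vasy and J. Wunsch, \emph{Diffraction of
singularities for the wave equation on manifolds with corners}, Ast\'erisque
\textbf{351} (2013).

\bibitem{MW} R. Melrose and J. Wunsch, \emph{Propagation of singularities for
the wave equation on conic manifolds}, Invent. Math. \textbf{156} (2004),
235--299; arXiv:math/0111255.

\bibitem{MZ} R. Melrose and M. Zworski, \emph{Scattering metrics and geodesic
flow at infinity}, Invent. Math. \textbf{124} (1996), 389--436.

\bibitem{So} A. Sommerfeld, \emph{Mathematische Theorie der Diffraction},
Math. Ann. \textbf{47} (1896), 317--374.

\bibitem{Ta} M. Taylor, \emph{Pseudodifferential operators}, Princeton Univ.
Press, 1981.

\bibitem{Wa} G. N. Watson, \emph{A treatise on the theory of Bessel
functions}, 2nd ed., Cambridge Univ. Press, 1944.

\bibitem{Ya} M. Yang, \emph{Propagation of polyhomogeneity, diffraction, and
scattering on product cones}, J. Spectr. Theory \textbf{12} (2022), 381--415.

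\bibitem{Zw} M. Zworski, \emph{Semiclassical analysis}, Amer. Math. Soc.,
2012.

\end{thebibliography}
\end{document}
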